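\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\sL}{\ensuremath{\mathsf{L}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tu}{\mathcal{T}_u}
\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\sub}{\sqsubseteq^*}
\newcommand{\up}{{\uparrow}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\bigand}{\mathop{\mbox{\Large$\sqcap$}}}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\NExp}{\textsc{NExpTime}}

\title{When Is Lazy Unfolding Safe?\\ Exact Conditions and Their Complexity}
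\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazy unfolding lets a description logic reasoner expand a definition only where
the defined name or its negation turns up. Horrocks and Tobies proved that this
is correct for stratified terminologies. We determine how far the technique can
be taken. Their theorem extends to terminologies in which no cycle passes
through an odd number of negations. Their notion of correctness, however, has no
effective characterisation, as it is equivalent to second-order validity. We
therefore turn to the weaker property that a tableau reasoner actually needs,
namely that lazy unfolding never makes an unsatisfiable concept appear
satisfiable. We give a necessary and sufficient condition for this property,
valid for arbitrary absorptions in \dl{SHIQ}, and we settle its complexity in
all 32 standard logics between \dl{ALC} and \dl{SHOIQ}. It is \Exp-complete up
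to \dl{ALCHQ}, co\NExp-complete for \dl{S} and \dl{SQ}, 2\Exp-complete for the
other logics up to \dl{SHIQ}, and undecidable with nominals. We also give a
polynomial-time sufficient condition that admits recursion through an odd number
of negations.
\end{abstract}

\section{MOTIVATION}

A tableau reasoner for a Description Logic (DL) cannot afford to impose every
axiom, as a disjunction, on every node. For a definition $A\doteq D$ it uses
\emph{lazy unfolding} instead: $D$ is added where $A$ appears, $\neg D$ is added
where $\neg A$ appears, and other nodes are left alone. \emph{Absorption}
rewrites a terminology so that as much of it as possible can be handled in this
way. The price is that a finished tableau leaves $A$ undecided at many nodes,
and there may be no consistent way to fill the gaps.

Horrocks and Tobies~\cite{HT00} call an absorption \emph{correct} if the gaps
can always be filled. Their main theorem says that this is so for
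\emph{stratified} terminologies, in which all recursion is monotone. Later work
has introduced further kinds of absorption~\cite{TH04,HW06,SGL14} and better ways
of finding and combining them~\cite{ZH06,WH08}. These are all sufficient
conditions. We know of no earlier result that says exactly when lazy unfolding
gives the right answers, or whether this can be decided.

The question is delicate even for the single definition
\begin{equation}\label{eq:win}
 \nm{Win}\doteq\exists\nm{move}.\neg\nm{Win}.
\end{equation}
It is not stratified. It is not correct either, since it has no solution on a
single element with a loop. Yet we shall see that lazy unfolding gives the right
answer for every \dl{SHIQ} concept if $\nm{move}$ is unconstrained. If
$\nm{move}$ is transitive, it gives the wrong answer for
$\exists\nm{move}.\top\sqcap\forall\nm{move}.\exists\nm{move}.\top$, which is
unsatisfiable by Yablo's paradox~\cite{Yab93}.

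In Section~\ref{sec:correct} we replace stratification by the weakest possible
condition on the signs of dependencies, and show that correctness itself is far
from decidable. In Section~\ref{sec:sound} we introduce \emph{sound}
absorptions, those for which lazy unfolding gives the right answer on every
concept, and give a polynomial-time test that covers~\eqref{eq:win}. Our main
results are an exact characterisation of soundness, with no hypothesis on the
terminology (Theorem~\ref{thm:exact}), and a complete classification of its
complexity (Theorem~\ref{thm:main}). Both cover \dl{SHIQ}, the logic of the
FaCT system considered in~\cite{HT00}.

Several ideas come from elsewhere. The r\^ole of odd cycles is known from
kernels of digraphs~\cite{Ric53} and from logic programming~\cite{Kun89,Sat90},
and Theorem~\ref{thm:even} transfers it to absorptions. Our partial
interpretations use Kleene's three-valued logic, as do the partial assignments
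of recursive SHACL~\cite{CRS18}. The closest technical relative is the theory of
conservative extensions, which are 2\Exp-complete for \dl{ALC} and \dl{ALCQI}
and undecidable for \dl{ALCQIO}~\cite{GLW06,LWW07}. From there we take the idea
of asking which types can be realised along a given tree. Those results do not
cover transitive roles, which we handle with automata over the
integers~\cite{LOS20,DQ25}. The 2\Exp\ lower bound uses Reif's device of a
privately guessed error~\cite{Rei84}.

\section{PRELIMINARIES}

We first recall the framework of~\cite{HT00}. A DL is a set of concepts, closed
under Boolean operations and subconcepts, together with a class of permitted
interpretations. Whether an interpretation is permitted depends only on its
roles. The Boolean operators have their usual meaning, and the extension of a
concept depends only on the symbols that occur in it. A \emph{name} is an atomic
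concept, and a \emph{literal} is a name or a negated name. We write $C\to D$ for
$\neg C\sqcup D$ and $C\leftrightarrow D$ for $(C\to D)\sqcap(D\to C)$. A
\emph{TBox} is a finite set of axioms $C\sqsubseteq D$ and $C\doteq D$.

\begin{definition}[Witness]
Let $\W$ consist of a non-empty domain, an interpretation of the roles, and a
set of concepts $\Lab(x)$ for each element $x$. A permitted interpretation
\emph{stems} from $\W$ if it has this domain and these roles and makes each
literal in $\Lab(x)$ true at $x$. We call $\W$ a \emph{witness} for $C$ if $C$
occurs in a label, some interpretation stems from $\W$, and every such
interpretation makes every concept in $\Lab(x)$ true at $x$.
\end{definition}

\begin{definition}[Absorption]
An \emph{absorption} of $\T$ is a pair $(\Tu,\Tg)$ of TBoxes whose union is
equivalent to $\T$, where each axiom of $\Tu$ has the form $L\sqsubseteq D$ with
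$L$ a literal. The \emph{global concepts} are $C\to D$ for
$C\sqsubseteq D\in\Tg$ and $C\leftrightarrow D$ for $C\doteq D\in\Tg$. A set of
concepts is \emph{unfolded} if it contains the global concepts, and contains $D$
whenever it contains $L$ and $L\sqsubseteq D\in\Tu$. A witness is unfolded if
its labels are. The absorption is \emph{correct} if a model of $\T$ stems from
every unfolded witness.
\end{definition}

A TBox is \emph{definitional} if it consists of axioms $A\doteq D_A$ for
distinct names $A$. Its \emph{standard absorption} has $\Tg=\emptyset$ and
consists of the axioms $A\sqsubseteq D_A$ and $\neg A\sqsubseteq\neg D_A$. We
call the TBox correct (or, later, sound) if this absorption is. It is
\emph{stratified} if its definitions can be split into layers such that $D_A$
mentions no name of a higher layer and is monotone in the names of the layer of
$A$. Theorem~5.2 of~\cite{HT00} states that stratified TBoxes are correct.

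The 32 \emph{standard} DLs extend \dl{ALC} by any selection of transitive roles
(\dl{S}), role hierarchies (\dl{H}), nominals (\dl{O}), inverse roles (\dl{I})
and qualified number restrictions (\dl{Q}). Each TBox comes with an \emph{RBox}
of transitivity statements and role inclusions, as far as the logic allows them.
The RBox determines the permitted interpretations and is part of the input to
our decision problems. We write $\sub$ for the induced reflexive and transitive
sub-role relation on role names and their inverses, and $\up\Sigma$ for the set
of all super-roles of members of $\Sigma$. A role is \emph{simple} if it has no
transitive sub-role. It is \emph{counted} if it is simple and the logic has
number restrictions. Thus super-roles of uncounted roles are uncounted. The set
of $R$-successors of $x$ is written $R(x)$.

In standard DLs we keep concepts in negation normal form, with the quantifiers
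\[
 \exists_nR.C=({\geq}\,n{+}1\;R.C),\qquad \forall_nR.C=({\leq}\,n\;R.\neg C).
\]
Both are monotone in $C$. The index $n$ is written in binary, it is $0$ unless
$R$ is counted, and it is omitted when it is $0$.

\section{BEYOND STRATIFICATION}\label{sec:correct}

A \emph{signed graph} is a directed graph with positive and negative edges,
possibly parallel. A walk is \emph{odd} if it uses negative edges an odd number
of times. The graph is \emph{even} if it has no odd closed walk.

\begin{definition}[Support]
Let $f_i$ be a family of functions of arguments $X_j$, both indexed by the
vertices of a signed graph. The graph \emph{supports} the family if $f_i$ is
monotone in $X_j$ unless there is a negative edge $i\to j$, and antitone in
$X_j$ unless there is a positive edge $i\to j$. It supports a definitional TBox
if, in every interpretation, it supports the concepts $D_A$ as functions of the
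defined names.
\end{definition}

\begin{lemma}\label{lem:fix}
Let $f=(f_1,\dots,f_k)$ map a product of $k$ complete lattices to itself. If an
even graph supports $f$, then $f$ has a fixed point.
\end{lemma}

\begin{proof}
Take a strongly connected component that no edge leaves. Its functions do not
depend on the other arguments. Fix a vertex $i$ in it. All walks from $i$ to a
given $j$ have the same parity, because one walk back closes them all. Reverse
the order of the $j$th lattice if this parity is odd. All functions of the
component are now monotone, so they have a simultaneous fixed point by Tarski's
theorem~\cite{Tar55}. Substitute it into the other functions and use induction.
\end{proof}

\begin{theorem}\label{thm:even}
In any DL, and for any signed graph $G$ on finitely many names, all definitional
TBoxes supported by $G$ are correct iff $G$ is even.
\end{theorem}

\begin{proof}
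Let $G$ be even and $\W$ an unfolded witness. Interpret the undefined names as
in some interpretation stemming from $\W$. Let each defined name $A$ range over
the complete lattice of all sets $X$ with
\[
 \{x\mid A\in\Lab(x)\}\subseteq X\subseteq\{x\mid\neg A\notin\Lab(x)\}.
\]
Every choice gives an interpretation $\I$ that stems from $\W$. As $\W$ is an
unfolded witness, $D_A^\I$ lies in the lattice of $A$. A fixed point from
Lemma~\ref{lem:fix} is the required model.

If $G$ is not even, it has an odd simple cycle. Define each name on the cycle as
the next name or its negation, according to the sign of the edge, and define the
other names as $\top$. This TBox has no model, but labelling every element with
$\{\top\}$ gives an unfolded witness.
\end{proof}

A stratified TBox is supported by a graph with no negative edge on any cycle.
The theorem also covers, for instance, the unstratified pair
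$\nm{Adult}\doteq\nm{Person}\sqcap\neg\nm{Minor}$ and
$\nm{Minor}\doteq\nm{Person}\sqcap\neg\nm{Adult}$.

One might hope that a finer test would capture correctness exactly. To see that
none can, let $\varphi$ be an \dl{ALC} concept, $\mathbf H$ a finite non-empty
set of names, and $A$ a fresh name. With $R$ ranging over the roles of
$\varphi$, put
\[
 \T_\varphi=\{A\doteq A\sqcap\varphi\sqcap\bigand_R\forall R.A\}\cup
 \{H\doteq(H\leftrightarrow\neg A)\mid H\in\mathbf H\}.
\]
Its models are exactly the interpretations in which $A$ is empty.

\begin{lemma}\label{lem:frame}
$\T_\varphi$ is incorrect iff there is an interpretation in which $\varphi$
holds everywhere, however the names in $\mathbf H$ are reinterpreted.
\end{lemma}

\begin{proof}
Given such an interpretation, label each element with $A$, with $D_A$, and with
its true literals over the names outside $\mathbf H\cup\{A\}$. This is an
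unfolded witness for the unsatisfiable concept $A$.

Conversely, take an unfolded witness from which no model stems. Let
$X=\{x\mid A\in\Lab(x)\}$, and let $\I$ stem from the witness with $A^\I=X$.
Then $X\neq\emptyset$. Since $D_A$ labels all of $X$, the set $X$ is closed
under the roles of $\varphi$. No $x\in X$ has $H$ or $\neg H$ in its label for
$H\in\mathbf H$, because unfolding would add a concept that is false at $x$ in
$\I$. So $\I$ still stems from the witness after any change to $\mathbf H$ on
$X$, and its restriction to $X$ is as required.
\end{proof}

\begin{theorem}\label{thm:so}
Correctness of definitional \dl{ALC} TBoxes is many-one equivalent to validity
in full second-order logic.
\end{theorem}

\begin{proof}
Thomason~\cite{Tho75} reduces second-order validity to the following problem:
given modal formulae $\alpha$ and $\beta$, is $\beta$ valid in every Kripke
frame in which $\alpha$ is valid? Read $\alpha$ and $\beta$ as concepts with no
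name in common. Let $\mathbf H$ contain the names of $\alpha$ and none of
$\beta$, and put $\varphi=\alpha\sqcap\exists S.\neg\beta$ for a fresh role $S$.
By Lemma~\ref{lem:frame}, the answer is yes iff $\T_\varphi$ is correct.

Conversely, correctness of $\T$ is the following second-order statement about
the symbols of $\T$. For all roles and all pairs of disjoint sets $A^+,A^-$,
consider the interpretations $\I$ with $A^+\subseteq A^\I$ and
$A^-\cap A^\I=\emptyset$ for each name $A$. If all of them satisfy
$A^+\subseteq D_A^\I$ and $A^-\cap D_A^\I=\emptyset$ for each defined $A$, then
one of them is a model of $\T$.
\end{proof}

\section{SOUND ABSORPTIONS}\label{sec:sound}

Correctness demands more than a tableau reasoner needs, in two ways. A witness
may justify a label by an argument about all interpretations, whereas a tableau
justifies it by decomposition. Also, a reasoner that reports satisfiability is
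right if there is any model, whether or not it has the domain of the tableau.
From now on $\sL$ is a standard DL and $(\Tu,\Tg)$ is an absorption of $\T$.

\begin{definition}[Lazy Model, Soundness]
A \emph{partial interpretation} $\cP$ is like an interpretation, except that
$A^\cP$ and $(\neg A)^\cP$ are arbitrary disjoint sets. The name $A$ is
\emph{decided} on their union. Concepts in negation normal form are evaluated by
the usual clauses; in particular, $\forall_nR.C$ holds at $x$ if $C$ holds at
all but at most $n$ members of $R(x)$. We call $\cP$ a \emph{lazy model} if, at
each element, the set of concepts that hold is unfolded. A concept is
\emph{lazily satisfiable} if it holds somewhere in a lazy model. The absorption
is \emph{sound} in $\sL$ if every lazily satisfiable concept of $\sL$ is
satisfiable w.r.t.\ $\T$.
\end{definition}

A concept that holds at an element continues to hold when more names are
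decided. We call this \emph{persistence}. Deciding all names everywhere gives a
\emph{completion} of $\cP$. By persistence, the concepts that hold in a lazy
model form an unfolded witness, so correct absorptions are sound.

Lazy models are what clash-free, fully expanded tableaux with lazy unfolding
describe~\cite{HST99}, and every model of $\T$ is a lazy model. Soundness thus
says that the reasoner's answers are right. Rules that put additional concepts
into labels, such as semantic branching or the choose rule, still produce lazy
models and can be used safely with any sound absorption.

If each $\neg A$ is treated as a new name disjoint from $A$, lazy satisfiability
becomes ordinary satisfiability w.r.t.\ a TBox. Hence both are in \Exp\ for
\dl{SHIQ}~\cite{Tob01}, and both have the finite model property when $\sL$ has
no inverse roles (see, e.g., \cite{LAHS05}).

Until Section~\ref{sec:lower}, $\sL$ has no nominals, so that we can work with
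trees. Let $\cl$ be the least set that contains the global concepts and both
sides of each axiom in $\Tu$, is closed under subconcepts and negation, and
contains $\forall S.C$ whenever it contains $\forall R.C$ and $S\sub R$ is
transitive. It has polynomial size. The set $\cl(C)$ is defined in the same way
with $C$ added. A set of concepts is \emph{saturated} if it contains neither
$\bot$ nor two complementary literals, contains both conjuncts of each of its
conjunctions, and contains a disjunct of each of its disjunctions. A \emph{type}
is a saturated, unfolded subset of $\cl$ that contains exactly one of $E$ and
$\neg E$ for each $E\in\cl$.

\begin{definition}[Tree Model]
A \emph{role tree} is a rooted tree of bounded degree in which each ordered pair
of adjacent nodes has a label $e(x,y)$, with $e(y,x)$ consisting of the inverses
of the roles in $e(x,y)$. Only finitely many labels occur. Each is either
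$\up\{R\}$ for an uncounted role $R$, or $\up\Sigma$ for a non-empty set
$\Sigma$ of counted roles that is connected under $\sub$, viewed as an
undirected graph. If $\sL$ has inverse roles, the \emph{neighbours} of a node
are the adjacent nodes. Otherwise they are its children, and labels from parent
to child must consist of role names.

The tree interprets $R$ by the pairs $(x,y)$ such that $R\in e(x,y)$, or some
transitive $S\sub R$ belongs to every label on a non-empty walk from $x$ to $y$.
A \emph{tree model} is a lazy model whose domain and roles are of this form.
\end{definition}

For sets of concepts $t,t'$ we write $t\to_e t'$ if, for all $R\in e$ and
$\forall R.C\in t$, the set $t'$ contains $C$ and also $\forall S.C$ for every
transitive $S\in e$ with $S\sub R$. Let $\lambda$ assign sets of concepts to
nodes. It \emph{fulfils} $\exists_nR.C$ at $x$ if $C\in\lambda(y)$ for more than
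$n$ of the neighbours $y$ with $R\in e(x,y)$. It fulfils $\forall_nR.C$ if this
is so for all but at most $n$ of them. It is \emph{coherent} if each
$\lambda(x)$ is saturated, its quantified members are fulfilled at $x$, and
$\lambda(x)\to_{e(x,y)}\lambda(y)$ for each neighbour $y$. The usual induction
for tableaux~\cite{HST99} shows that, in the partial interpretation given by the
literals of a coherent labelling, all of $\lambda(x)$ holds at $x$.

\begin{lemma}\label{lem:tree}
A lazily satisfiable concept $C$ holds at the root of a tree model in which
labelling each node with the members of $\cl(C)$ that hold there is coherent.
\end{lemma}

\begin{proof}
Take a lazy model of $C$ and discard the role names that occur in neither $C$,
the absorption nor the RBox. Split the roles that join $a$ to $b$ into
\emph{links}: one link $\up\{R\}$ for each uncounted role $R$ among them, and
one link $\up\Sigma$ for each connected component $\Sigma$ of the counted ones.
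Unravel along links from an instance of $C$, never following a link by its
reverse. If $\sL$ has no inverses, use only links of role names. The projection
preserves all roles and is bijective on the successors for each counted role.
Moreover, each $R$-successor of the image of a node is the image of a neighbour
joined to it by $R$. So a node satisfies the same concepts as its image. Now
keep just enough children of each node to retain $n+1$ witnessing neighbours for
each $\exists_nR.E\in\cl(C)$ that holds and each $\forall_nR.E\in\cl(C)$ that
does not. By induction on concepts, this does not change which members of
$\cl(C)$ hold.
\end{proof}

On a tree, an odd cycle of dependencies is harmless unless it can return to the
node where it started or can run along a transitive role.

\begin{definition}[Benign TBox]
The \emph{dependency graph} of a definitional TBox has an edge $A\to B$ for each
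occurrence of a defined name $B$ in $D_A$. The edge is negative if the
occurrence is negated. It carries the word formed by the roles of the
quantifiers above the occurrence, outermost first. Let $\approx$ be the least
equivalence relation on simple roles that relates $R$ and $S$ whenever
$R\sub S$. A word \emph{cancels} if it can be emptied by repeatedly deleting
factors $RS$ with $R\approx S^-$. The TBox is \emph{benign} if each strongly
connected component either is even, or carries only simple roles and has no odd
closed walk whose word cancels.
\end{definition}

This can be tested in polynomial time, since the cancelling words form a
context-free language and the words of odd closed walks form a regular one.

\begin{theorem}\label{thm:benign}
Every benign TBox is sound in \dl{SHIQ}. Its standard absorption remains sound
if arbitrary axioms are added to $\Tg$, and axioms $A\sqsubseteq D$ for
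undefined names $A$ are added to $\Tu$.
\end{theorem}

\begin{proof}
We show that every tree model $\cP$ has a completion that is a model. Make the
undefined names false wherever they are undecided. By persistence, the added
axioms hold in every completion that does so. Persistence also shows that
replacing $A^\I$ by $D_A^\I$ in a completion $\I$ gives another completion. We
solve the definitions one component at a time, starting with those that depend
on no other. An even component is solved by Lemma~\ref{lem:fix}, as in
Theorem~\ref{thm:even}.

For any other component take a variable $(A,x)$ for each of its names $A$ and
each node $x$. The variable ranges over $\{0,1\}$, or over the single value that
$\cP$ prescribes. Its equation says that it equals the truth value of $D_A$ at
$x$. For each edge $A\to B$ with word $w$, and each $y$ reachable from $x$ along
$w$, draw an edge $(A,x)\to(B,y)$ of the same sign. This graph supports the
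equations. As the roles are simple, the word of a closed walk in it is read
along a closed walk in the tree. A non-empty closed walk in a tree contains a
step followed by its reverse, and all simple roles in one label are
$\approx$-equivalent. By induction the word cancels, so the graph is even.

Lemma~\ref{lem:fix} now solves any finite set of equations, with the other
variables held fixed. Each equation involves finitely many variables, so by
compactness all can be solved together.
\end{proof}

In particular, a definitional \dl{ALCHQ} TBox is sound whenever each odd cycle
passes through a quantifier, as in~\eqref{eq:win}. For \dl{ALCQI}, the
dependency graph can tell us no more.

\begin{theorem}
Let a finite signed graph on names, with words of roles on its edges, have an
odd closed walk whose word cancels under the empty RBox. Then one of its
subgraphs is the dependency graph of a TBox that is unsound in \dl{ALCQI}.
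\end{theorem}

\begin{proof}
Trace the word in the Cayley tree of the free group on the role names, and let
$F$ be the finite subtree visited. We obtain an odd closed walk on pairs of a
name and a node. It contains an odd cycle of distinct pairs $(A_i,x_i)$, with a
word $w_i$ leading from $x_i$ to $x_{i+1}$ in $F$. Take fresh names $M_x$ for
$x\in F$ and put
\[
 A\doteq\bigsqcup_{i:\,A_i=A}\bigl(M_{x_i}\sqcap\exists w_i.{\pm}A_{i+1}\bigr),
\]
where $\exists w_i$ is a string of quantifiers and the sign is that of the $i$th
edge. Let $C$ describe a copy of $F$ in which each node $x$ satisfies $M_x$ and
no other marker, and has at most one successor for each relevant role and its
inverse. As $C$ mentions no defined name, it is lazily satisfiable. On any such
copy the definitions make $A_i$ at $x_i$ equivalent to ${\pm}A_{i+1}$ at
$x_{i+1}$, which is impossible around an odd cycle.
\end{proof}

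\section{AN EXACT CONDITION}

We return to arbitrary absorptions. The gaps in a tree model can be filled
locally in finitely many ways. We eliminate, round by round, those that cannot
be continued.

\begin{definition}[Star]
A \emph{star} at a node $x$ of a tree model is a map $s$ from $x$ and its
neighbours to types such that $s(x)$ contains the literals of $\cl$ that hold at
$x$, we have $s(x)\to_{e(x,y)}s(y)$ for each neighbour $y$, and $s$ fulfils at
$x$ each quantified member of $s(x)$ whose role is counted. A type $t'$
\emph{suits} a concept $\exists R.C\in s(x)$ if $C\in t'$,
$s(x)\to_{\up\{R\}}t'$ and $t'\to_{\up\{R^-\}}s(x)$.

Every star is \emph{$0$-alive}. A star $s$ at $x$ is \emph{$(m+1)$-alive} if
\begin{itemize}
\item[(S1)] each neighbour $y$ has an $m$-alive star $s'$ with $s'(y)=s(y)$, and
with $s'(x)=s(x)$ if $s'(x)$ is defined, and
\item[(S2)] for each $\exists R.C\in s(x)$ with $R$ uncounted, some $y\in R(x)$
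has an $m$-alive star $s'$ such that $s'(y)$ suits $\exists R.C$.
\end{itemize}
The tree model is \emph{refuted} if, for some $m$, its root has no $m$-alive
star.
\end{definition}

By induction, $(m+1)$-alive stars are $m$-alive. Note that the node $y$ in (S2)
may be arbitrarily far from $x$.

\begin{theorem}\label{thm:exact}
In a standard DL without nominals, an absorption is sound iff none of its tree
models is refuted.
\end{theorem}

\begin{proof}
In both directions we colour a tree model $\cP$ with finitely many fresh names
$N_i$, decided everywhere, so that each node has exactly one colour and distinct
neighbours of a node have distinct colours.

For the \emph{only if}-direction, let $\chi^0_x$ be the conjunction of the
literals over $\cl$ and the colours that hold at $x$, and put
\[
 \chi^{m+1}_x=\chi^m_x\sqcap
 \bigand_R\Bigl(\bigand_{y\in R(x)}\exists R.\chi^m_y\sqcap
 \forall R.\bigsqcup_{y\in R(x)}\chi^m_y\Bigr)\sqcap
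 \bigand_{S,i}\forall_1S.\neg N_i .
\]
Here $R$ ranges over the roles of $\sL$ built from the role names of $\cl$, the
RBox and the labels, and $S$ ranges over the counted ones among them. With
repetitions omitted, there are finitely many such concepts for each $m$, and
each is finite. Clearly $\chi^m_x$ holds at $x$.

Let $\I\models\T$, and let $\tp(u)$ be the type of $u$ in $\I$. An
\emph{$m$-match} for $x$ is a map $h$ from $x$ and its neighbours into $\I$ such
that $h(x)$ satisfies $\chi^{m+1}_x$ and, for each neighbour $y$, the element
$h(y)$ satisfies $\chi^m_y$ and all roles of $e(x,y)$ join $h(x)$ to $h(y)$.

\smallskip\noindent\textsc{Claim 1:} Every instance $u$ of $\chi^{m+1}_x$ is
$h(x)$ for some $m$-match $h$. For counted $S$, every $m$-match maps $S(x)$
bijectively onto $S(h(x))$.

If $e(x,y)=\up\{R\}$ with $R$ uncounted, let $h(y)$ be any $R$-successor of $u$
in $\chi^m_y$. Otherwise, for each counted $S\in e(x,y)$, the element $u$ has
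exactly one $S$-successor with the colour of $y$, and it satisfies $\chi^m_y$.
These successors coincide when $S\sub S'$. By connectedness they all coincide,
which defines $h(y)$. A match is injective on $S(x)$ because the colours differ.
It is surjective because each $S$-successor of $h(x)$ has the colour of some
$y\in S(x)$ and is the only one of that colour.

\smallskip\noindent\textsc{Claim 2:} If $h$ is an $m$-match for $x$, then
$\tp\circ h$ is an $m$-alive star at $x$.

It is a star by Claim 1. Let $m>0$ and use induction. Each neighbour $y$ has an
$(m-1)$-match $h'$ with $h'(y)=h(y)$. If $h'(x)$ is defined, then $h'$ remains a
match when we reset this value to $h(x)$. This gives (S1). If
$\exists R.C\in\tp(h(x))$, take an $R$-successor $v$ of $h(x)$ in $C$. It
satisfies $\chi^m_y$ for some $y\in R(x)$, so $v=h'(y)$ for an $(m-1)$-match
$h'$ for $y$. Since $\tp(v)$ suits $\exists R.C$, this gives (S2).

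\smallskip
If the absorption is sound, each $\chi^{m+1}_x$ has an instance in a model of
$\T$. By the two claims, $\cP$ is not refuted.

For the \emph{if}-direction, let $\cP$ be a tree model for $C$ as in
Lemma~\ref{lem:tree}, and suppose that it is not refuted. View $\cP$ as a
first-order structure with predicates for the literals, roles and edge labels.
If neighbours are addressed by their colours, stars have finitely many shapes,
and ``the star of this shape at $x$ exists and is $m$-alive'' is a first-order
formula in $x$. Pass to an $\omega$-saturated elementary extension $\cP^*$, and
call a star there \emph{alive} if it is $m$-alive for all $m$. Since there are
finitely many shapes, the root has an alive star, and every alive star satisfies
(S1) with alive stars $s'$. It also satisfies (S2) with an alive $s'$: one shape
works for all $m$, and then saturation provides one $y\in R(x)$ that works for
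all $m$.

We build a new role tree. Each node $u$ carries an element $\pi(u)$ of $\cP^*$
and an alive star $s_u$ at $\pi(u)$. We start from the root of $\cP$. For each
neighbour $y$ of $\pi(u)$, the node $u$ receives a child over $y$, with label
$e(\pi(u),y)$ and an alive star given by (S1). We omit this child if $u$ was
itself created by (S1) from a node over $y$, as the parent then takes its place.
For each $\exists R.E\in s_u(\pi(u))$ with $R$ uncounted, $u$ also receives a
child given by (S2), with label $\up\{R\}$.

Labels of the second kind contain no counted roles. Hence $\pi$ is bijective on
the successors for each counted role, and the labelling $u\mapsto s_u(\pi(u))$
is coherent. It consists of types, so it defines a model $\I$ of $\T$. We
interpret the names outside $\cl$ by pulling back a completion of $\cP^*$.

By induction, each $E\in\cl(C)$ that holds at $\pi(u)$ holds at $u$ in $\I$. For
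literals this is true by construction, and for counted roles it follows from the
bijections. For $\forall R.E'$ with $R$ uncounted, we use that $\pi$ preserves
all roles, because $\cP^*$ satisfies the RBox. For $\exists R.E'$, some
neighbour of $\pi(u)$ is a witness, because the coherence in
Lemma~\ref{lem:tree} is a first-order property. So $C$ holds at the root.
\end{proof}

In the weaker logics there is a simpler condition. Write $\ell(x)$ for the set
of members of $\cl$ that hold at $x$, and read sets of concepts as conjunctions.

\begin{definition}[Local Soundness, Top Cluster]
An absorption is \emph{locally sound} if every lazily satisfiable subset of
$\cl$ is satisfiable w.r.t.\ $\T$.

A \emph{top cluster} for a transitive role $R$ is a finite non-empty set $Z$ in
a lazy model such that $R$ contains $Z\times Z$, no other edge of any role name
ends in $Z$, and all names of $\cl$ are decided outside $Z$. Put
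$\mathcal Z=\{\ell(z)\mid z\in Z\}$ and
$\mathcal O=\{\ell(y)\mid y\in R(Z)\setminus Z\}$. A \emph{solution} is a set
$\mathcal Y$ of types such that
\begin{itemize}
\item each member of $\mathcal Z$ is contained in a member of $\mathcal Y$, and
each member of $\mathcal Y$ contains a member of $\mathcal Z$, and
\item for $t\in\mathcal Y$ and $\exists R.E\in\cl$, we have $\exists R.E\in t$
iff $E$ lies in a member of $\mathcal Y\cup\mathcal O$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:local}
In the logics up to \dl{ALCHQ}, an absorption is sound iff it is locally sound.
In \dl{S} and \dl{SQ}, it is sound iff it is locally sound and every top cluster
has a solution.
\end{theorem}

\begin{proof}
A sound absorption is locally sound. Given a top cluster $Z$, let a fresh name
$M$ be true on $Z$ and false elsewhere, and put
\[
 \Gamma=\bigand_{l\in\mathcal Z}\exists R.(M\sqcap l)\sqcap
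 \bigand_{o\in\mathcal O}\exists R.(\neg M\sqcap o)\sqcap
 \forall R.\Bigl(\bigsqcup_{l\in\mathcal Z}(M\sqcap l)\sqcup
 \bigsqcup_{o\in\mathcal O}(\neg M\sqcap o)\Bigr).
\]
The concept $\Gamma\sqcap\forall R.(M\to\Gamma)$ holds on $Z$, so it has an
instance $u$ in a model of $\T$. Let $\mathcal Y(w)$ be the set of types of the
$R$-successors of $w$ in $M$. Among the $R$-successors of $u$ in $M$, choose $w$
with $\mathcal Y(w)$ minimal. Each $R$-successor $v$ of $w$ in $M$ satisfies
$\Gamma$, and $\mathcal Y(v)=\mathcal Y(w)$ by transitivity. So the
$R$-successors of $v$ realise exactly $\mathcal Y(w)\cup\mathcal O$, and
$\mathcal Y(w)$ is a solution.

For the converse, let $C$ have quantifier depth $k$ and hold at an element of a
finite lazy model. We unravel the model into finite levels, with a copy of this
element as level $0$. A copy $u$ of $x$ contributes the following to the next
level. For each $y$ joined to $x$ by non-transitive role names, it gets a fresh
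copy of $y$, joined to $u$ by the same names. For each transitive $R$, unless
$u$ was itself created for $R$, it gets a fresh copy of the set $R(x)$ with its
$R$-edges, all of whose members become $R$-successors of $u$. Copies satisfy the
same concepts as their originals.

Now delete all levels beyond $k$. For each $u$ on level $k$, local soundness
gives a private model of $\T$ with an instance $v$ of $\ell(u)$. Add this model,
and give $u$ the successors of $v$ for all role names except the transitive one,
if any, for which $u$ was created. By induction, the members of $\cl$ that held
at an element still hold, so we have a lazy model. The concept $C$ still holds
at the root, since an edge increases the level by at most one.

Only the finitely many elements on levels $0,\dots,k$ can have undecided names.
We treat their strongly connected components in turn, each after all those
reachable from it. Suppose first that the component is a single element $x$
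without loops. Then $\ell(x)$ contains each quantified member of $\cl$ or its
negation. By local soundness $\ell(x)$ is contained in a type $t$. Decide the
names of $\cl$ at $x$ as in $t$. All of $t$ then holds at $x$.

Any other component $Z$ is a top cluster, for some $R$, in the part of the model
reachable from it. Take a solution $\mathcal Y$. Replace each $z\in Z$ by the
copies $(z,t)$ with $\ell(z)\subseteq t\in\mathcal Y$, each with all the edges
of $z$. This changes the truth of no concept, since only $R$-edges end in $Z$
and $R$ is uncounted. Decide the names of $\cl$ at $(z,t)$ as in $t$. By
induction on concepts, all of $t$ holds at $(z,t)$: quantifiers over $R$ are
handled by the definition of a solution, and the others were already settled in
$\ell(z)$.

By persistence, each step leaves a lazy model of $C$. Any completion of the last
one is a model of $\T$.
\end{proof}

\section{DECIDING SOUNDNESS}

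\begin{theorem}\label{thm:main}
Let $\sL$ be a standard DL. Soundness of absorptions in $\sL$ is
\begin{enumerate}
\item \Exp-complete if $\sL$ is \dl{ALC}, \dl{ALCH}, \dl{ALCQ} or \dl{ALCHQ};
\item co\NExp-complete if $\sL$ is \dl{S} or \dl{SQ};
\item 2\Exp-complete if $\sL$ contains \dl{ALCI} or \dl{SH} and is contained in
\dl{SHIQ};
\item undecidable if $\sL$ has nominals.
\end{enumerate}
The lower bounds hold already for definitional TBoxes.
\end{theorem}

We prove the upper bounds here and the lower bounds in the next section.

\begin{proof}[Proof of the upper bounds in 1 and 2]
Local soundness takes exponentially many \Exp\ tests of polynomial size. By
Theorem~\ref{thm:local}, it remains to find a top cluster without a solution in
\NExp.

Filtration shrinks its lazy model to exponential size without changing
$\mathcal Z$ and $\mathcal O$. Let $\kappa$ be one more than the sum of the
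numbers $n+1$ over all $\exists_nR.E$ and $\forall_nR.E$ in $\cl$. Classify the
elements $x$ by $\ell(x)$ and by membership of $Z$ and of $R(Z)$. Keep $\kappa$
elements of each class, or all if there are fewer. For a non-transitive role,
give each kept element as many successors in each class as it had, up to
$\kappa$. For a transitive role, join two kept elements if some edge joined
their classes, and close transitively. The usual induction shows that $\ell$ is
preserved.

So we can guess the model and the cluster. All members of a solution contain the
same set $c$ of concepts $\exists R.E$. Let $\mathcal Y_c$ consist of all types
that contain a member of $\mathcal Z$, have exactly these concepts
$\exists R.E$, and contain no $E$ with $\exists R.E\in\cl\setminus c$. If there
is a solution for $c$, then $\mathcal Y_c$ contains it and is one too. We can
try all $c$ in exponential time.
\end{proof}

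For the third case we must search for a refuted tree model without knowing how
many rounds the refutation takes. We therefore guess the round numbers along
with the tree.

\begin{definition}[Ranking]
Let $r$ assign values in $\mathbb N\cup\{\infty\}$ to all $(x,t)$, $(x,R,t)$ and
$(x,t,y,t')$, where $t,t'$ are types, $R$ is an uncounted role occurring in
$\cl$, and $y$ is a neighbour of $x$. For a star $s$ at $x$, let $d(s)$ be the
minimum of the values $r(x,s(x),y,s(y))$, for the neighbours $y$, and the values
\[
 \max\{r(x,R,t')\mid t'\text{ suits }\exists R.C\},
\]
for the $\exists R.C\in s(x)$ with $R$ uncounted. Here $\min\emptyset=\infty$
and $\max\emptyset=0$. We call $r$ a \emph{ranking} if
\begin{itemize}
\item[(R1)] for each star $s$ at a node $y$, we have $r(y,s(y))\geq d(s)+1$, and
$r(x,t,y,s(y))\geq d(s)+1$ whenever $y$ is a neighbour of $x$ and $s(x)$ is $t$
or undefined;
\item[(R2)] if $R\in e(x,y)$, then $r(x,R,t)\geq r(y,t)$, and
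$r(x,R,t)\geq r(y,S,t)$ for each transitive $S\in e(x,y)$ with $S\sub R$;
\item[(R3)] at the root $x$, all values $r(x,t)$ are finite.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rank}
An absorption is unsound iff some role tree with at most
$k=\kappa+(\kappa+1)2^{|\cl|}$ children per node has a coherent labelling by
unfolded subsets of $\cl$ whose tree model has a ranking.
\end{lemma}

\begin{proof}
Given a ranking, (R2) yields $r(x,R,t)\geq r(y,t)$ for all $y\in R(x)$. With
(R1), induction on $m$ shows that $d(s)\geq m$ for each $m$-alive star $s$. By
(R1) and (R3) the tree model is refuted, so the absorption is unsound.

Conversely, suppose that it is unsound. The proof of Theorem~\ref{thm:exact}
shows that some tree model as in Lemma~\ref{lem:tree} is refuted. Its labelling
$\ell$ is coherent and unfolded. Let $r(y,t')$ be the least $m$ such that no
$m$-alive star $s$ at $y$ has $s(y)=t'$, or $\infty$ if there is no such $m$.
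Define $r(x,t,y,t')$ in the same way from those of these stars for which $s(x)$
is $t$ or undefined. Put $r(x,R,t)=\sup_{y\in R(x)}r(y,t)$. Then a star $s$ is
$(m+1)$-alive iff $d(s)>m$, and (R1)--(R3) follow.

It remains to prune the tree. For a child $y$ of $x$ and a type $t$, call $t'$
\emph{harmless} if $t\to_{e(x,y)}t'$ and $C\in t'$ for all $\forall_nR.C\in t$
with $R\in e(x,y)$. The \emph{$t$-slack} of $y$ is the largest $r(x,t,y,t')$
with $t'$ harmless, or $-1$ if no type is harmless. Keep at most $\kappa$
children of $x$ to fulfil the existential members of $\ell(x)$. For each $t$,
keep also $\kappa+1$ children of least $t$-slack, or all children if there are
fewer. Restrict the old $\ell$ and $r$ to the resulting tree. Coherence, (R2)
and (R3) are retained.

For (R1), let $s$ be a star in the pruned tree at a node $x$ that has lost
children, and let $t=s(x)$. As $s$ fulfils the number restrictions in $t$, at
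most $\kappa$ children have a type that is not harmless. So one of the
$\kappa+1$ children kept for $t$ has a harmless type, and its $t$-slack is at
least $d(s)$. Each lost child therefore has $t$-slack at least $d(s)\geq0$. Give
it a harmless type that attains its slack. This extends $s$ to a star of the
original tree with the same value of $d$, for which (R1) was known to hold.
\end{proof}

We use the following special case of the \Exp\ nonemptiness test for tree
constraint automata of Demri and Quaas~\cite{DQ25}. Let
$\Theta,\Theta_1,\dots,\Theta_k$ be Boolean combinations of comparisons $z<z'$,
$z=z'$ and $z=0$. It is decidable, in time exponential in their total size,
whether the nodes of the infinite $k$-ary tree can be given vectors of integers
such that $\Theta$ holds of the vector at the root, and $\Theta_i$ holds of the
vectors at each node and its $i$th child.

\begin{proof}[Proof of the upper bound in 3]
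We express the condition of Lemma~\ref{lem:rank} by constraints of exponential
size. Role names outside $\cl$ and the RBox affect neither coherence nor stars,
so one such name suffices. The vector at $x$ records which nodes around $x$ are
present, their edge labels and concept labels, and all ranks that occur in (R1)
and (R2) at $x$. A flag marks the value $\infty$. This takes exponentially many
entries. The constraints say that adjacent nodes agree on shared data, that
ranks are non-negative, that the edge labels have the required form, and that
the concept labels are coherent and unfolded. They also state (R1)--(R3).

Each condition depends only on the stored bits and on the order of the stored
integers, and can be checked from these in exponential time. This is obvious
except for (R1). There we fix a finite left-hand side $\rho$, and with it the
type of the centre and of at most one neighbour. We must check that no such star
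has $d(s)\geq\rho$. This inequality restricts the type of each neighbour
separately. Whether types can then be chosen to fulfil the quantified concepts
with counted roles is decided by dynamic programming over the neighbours, with
one counter for each such concept, truncated at $\kappa$. There are at most
$(\kappa+1)^{|\cl|}$ counter vectors.

The Cook--Levin construction, with further entries for its auxiliary bits, turns
these checks into constraints of exponential size. The test of~\cite{DQ25} then
takes doubly exponential time.
\end{proof}

\section{LOWER BOUNDS}\label{sec:lower}

\begin{proof}[Proof of the lower bound in 1]
It is \Exp-hard to decide whether $\{\top\sqsubseteq\varphi\}$ has a model, for
an \dl{ALC} concept $\varphi$~\cite{Sch91}. Form $\T_\varphi$ with one fresh
name in $\mathbf H$. If there is no model, $\T_\varphi$ is correct by
Lemma~\ref{lem:frame}, and hence sound. If there is one, make $A$ true
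everywhere in it and leave $\mathbf H$ undecided. This is a lazy model of the
unsatisfiable concept $A$.
\end{proof}

The other reductions share one construction. Given a concept $K$ and a finite
non-empty set of \emph{hidden} names, let $\T[K]$ consist of the definitions
\[
 H\doteq(H\leftrightarrow K)\qquad(H\text{ hidden}).
\]
The remaining names are \emph{visible}, and we may assume that lazy models
decide them everywhere. An element is \emph{touched} if some hidden name is
decided at it. Three properties are immediate.
\begin{itemize}
\item The models of $\T[K]$ are the interpretations in which $K$ holds
everywhere.
\item In a lazy model, $K$ holds at every touched element.
\item A concept without hidden names is lazily satisfiable if it is satisfiable
w.r.t.\ the empty TBox.
\end{itemize}
For a transitive role $U$ we shall use
\[
 K_\varphi=\forall U.\bot\sqcup\exists U.\forall U.\varphi .
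\]
A \emph{sink} is a non-empty set $Z$ with $U(z)=Z$ for all $z\in Z$. In a finite
interpretation, an element that has $U$-successors has one that either has none
itself or lies in a sink. So $K_\varphi$ holds everywhere once $\varphi$ holds
on all sinks. In a lazy model of $\T[K_\varphi]$, the concept $\varphi$ already
holds throughout each sink that has a touched element.

\begin{proof}[Proof of the lower bound in 2]
The following problem is \NExp-complete~\cite{BFL91}. Given a Boolean formula
$F(z,b_1,b_2,b_3,v_1,v_2,v_3)$, where $z$ is a bit vector, the $b_i$ are vectors
of $q$ bits and the $v_i$ are bits, is there an \emph{oracle}
$O:\{0,1\}^q\to\{0,1\}$ such that $F(z,b_1,b_2,b_3,O(b_1),O(b_2),O(b_3))$ is
always true? Take hidden names for the bits of $z$ and the $b_i$, and visible
names $V,Q_1,\dots,Q_q$. Put
\begin{align*}
 E_i&=\exists U.\bigl(V\sqcap\bigand_j(Q_j\leftrightarrow b_{ij})\bigr),\\
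 \varphi&=\neg F(z,b_1,b_2,b_3,E_1,E_2,E_3)\sqcap
 \bigand_{H\text{ hidden}}\bigl((H\to\forall U.H)\sqcap(\neg H\to\forall U.\neg H)\bigr).
\end{align*}

Suppose that no oracle works, and take a finite lazy model of $\T[K_\varphi]$.
A sink defines an oracle, whose value is $1$ exactly on the $Q$-vectors of its
$V$-elements. On each sink without touched elements, give the hidden names
constant values that falsify $F$ for this oracle. Complete the rest arbitrarily.
Then $\varphi$ holds on all sinks, so we have a model. By persistence and the
finite model property, $\T[K_\varphi]$ is sound.

Suppose that $O$ works. Let $\gamma$ be the conjunction of $\exists U.\top$ and,
for each vector $b$, of $\exists U.(V\sqcap Q{=}b)$ or its negation, according
to $O(b)$. The concept $\exists U.\top\sqcap\forall U.\gamma$ is lazily
satisfiable. In a model of $\T[K_\varphi]$, an instance would have a
$U$-successor satisfying $\varphi\sqcap\gamma$. Its hidden names would falsify
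$F$ for $O$, which is impossible.
\end{proof}

For the third case we use a \emph{succinct automaton}. Its states and letters
are bit vectors, it has an initial state $q_0$, and a Boolean circuit $\delta$
specifies its transitions $(q,a,d,q')$. It walks down an infinite binary tree
labelled with letters. In state $q$ at a node with letter $a$, such a transition
takes it to the child in direction $d\in\{0,1\}$ and to the state $q'$. It
\emph{survives} on the tree if it has an infinite run from the root.

\begin{lemma}\label{lem:survive}
It is 2\Exp-hard to decide whether a succinct automaton survives on all trees.
\end{lemma}

\begin{proof}
The class 2\Exp\ is alternating exponential space~\cite{CKS81}. We may assume
that in step $i$ of the machine the existential player picks a bit $e_i$, the
universal player then picks a bit $u_i$, and these determine the next
configuration. Halting configurations repeat, and the input is accepted iff the
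existential player can force an accepting state. A branch is meant to spell
$c_0e_0c_1e_1\dots$, where the $c_i$ are the configurations, of a fixed
exponential length, and $u_i$ is the direction taken at $e_i$.

The automaton follows any branch, and may guess and verify an error. An error is
a letter of the wrong sort for its position, a wrong letter in $c_0$, or a cell
of $c_{i+1}$ that does not follow from $e_i$, $u_i$ and the three relevant cells
of $c_i$. This needs only counters with polynomially many bits. On verifying an
error the automaton enters a state that runs forever. Apart from that, it has no
transition on a letter that carries an accepting state. So it has no infinite
run along a branch iff the branch spells a correct play up to an accepting
state. A tree with only such branches exists iff the existential player has a
winning strategy. Finally, 2\Exp\ is closed under complement.
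\end{proof}

\begin{proof}[Proof of the lower bound in 3]
Given a succinct automaton, take a role $R$, visible names $\nm{Init}$ and $W$,
and a vector $Q$ of visible names for the letter. The hidden names are
$\nm{Tok}$, a direction $Y$, two state vectors $X$ and $X'$, and names for the
gates of $\delta$, by means of which we write $\delta$ as a Boolean concept. Let
$\nm{One}$ be $\forall_1R^-.\bot$ if $\sL$ has both inverses and number
restrictions, and $\top$ otherwise. Put
\[
 N_d=(W{=}d)\sqcap\neg\nm{Init}\sqcap\nm{One},\qquad
 \nm{Next}_d(E)=\exists R.N_d\to\exists R.(N_d\sqcap E).
\]
Let $\varphi$ be the conjunction of
\begin{align*}
 \nm{Init}&\to\nm{Next}_0(\nm{Tok}\sqcap X{=}q_0),\\
 \nm{Tok}&\to\delta(X,Q,Y,X')\sqcap\bigand_d\bigl(Y{=}d\to\nm{Next}_d(\nm{Tok})\bigr),\\
 \nm{Tok}&\to\bigand_i\bigl((X'_i\to\forall R.(\nm{Tok}\to X_i))\sqcap
 (\neg X'_i\to\forall R.(\nm{Tok}\to\neg X_i))\bigr).
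\end{align*}
If $\sL$ has inverses, let $K=\varphi\sqcap\forall R^-.\varphi$, with an empty
RBox. Otherwise let $K=K_\varphi$, with $U$ transitive and $R\sqsubseteq U$. We
show that $\T[K]$ is sound iff the automaton survives on all trees.

Suppose that it fails on a tree with letters $a_v$. By K\"onig's lemma there is
an $m$ such that no run has $m$ transitions. Put $\gamma_v=\top$ for nodes $v$
at depth $m$, and above that depth put
\[
 \gamma_v=(Q{=}a_v)\sqcap\bigand_d\bigl(\exists R.N_d\sqcap\forall R.(N_d\to\gamma_{vd})\bigr).
\]
The concept
$\gamma=\nm{Init}\sqcap\exists R.N_0\sqcap\forall R.(N_0\to\gamma_\varepsilon)$
has no hidden names and is satisfiable in a finite tree. If $\varphi$ held at an
instance of $\gamma$ and at all its $R$-descendants, the tokens would trace a
run with $m$ transitions. So with inverses, $\gamma$ is lazily satisfiable but
unsatisfiable w.r.t.\ $\T[K]$. Without them, the same is true of
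$\exists U.\top\sqcap\forall U.\exists U.\gamma$, which we satisfy lazily by
making $U$ universal on the finite tree.

Now suppose that the automaton always survives. Let $\cP$ be a lazy model of a
concept $C$, finite if $\sL$ has no inverses. For each element and each $d$, fix
an $R$-successor in $N_d$ if there is one. Let $x_0$ be an instance of
$\nm{Init}$ with chosen $N_0$-successor $x_1$. The choices unfold $x_1$ into a
partial binary tree, which we pad arbitrarily. An infinite run on it gives a
\emph{run path} $x_1,x_2,\dots$, which is infinite or stops at an element with
no successor in the direction that the run takes. Fix one run path for each such
$x_0$.

\smallskip\noindent\textsc{Claim:} We may assume that the run paths are disjoint
and free of repetitions, and that the only $R$-edges between their elements lead
from an element to the next one on its path.

If $\sL$ has inverses and number restrictions, this is already so: each element
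of a run path is outside $\nm{Init}$ and has exactly one $R$-predecessor.
Otherwise add a fresh copy $x_i'$, with the same literals, for each position of
each run path. Let $\pi$ map copies to their originals and fix the originals. If
$\sL$ has no number restrictions, pull back all roles along $\pi$, and then
delete the $R$-edges between copies other than those from $x_i'$ to $x_{i+1}'$.
If $\sL$ is \dl{SHQ}, pull back $U$, and for the other role names give each $u$
the original successors of $\pi(u)$. Then redirect the $R$-edge from $x_0$ to
$x_1$ to end in $x_1'$, and that from $x_i'$ to $x_{i+1}$ to end in $x_{i+1}'$.
In both cases the RBox holds, and $u$ satisfies the same concepts of $\sL$ as
$\pi(u)$ did. The copies form the required paths.

\smallskip
Let $\J$ have the roles and visible names of this lazy model. Make $\nm{Tok}$
true in $\J$ exactly on the run paths, and let the other hidden names record the
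runs. By the Claim, $\varphi$ holds everywhere in $\J$. Let $\I$ be the
completion of the lazy model that takes all undecided values from $\J$. The
value of $\varphi$ at $x$ depends on hidden names only at $x$ and in $R(x)$.

With inverses, $\varphi$ therefore holds everywhere in $\I$. If one of these
elements is touched, it holds at $x$ by persistence. Otherwise it holds there
because it does in $\J$. Without inverses, let $Z$ be a sink of the original
finite model. The set $\pi^{-1}(Z)$ is closed under $R$. So $\varphi$ holds on
it in $\I$, by persistence if $Z$ has a touched element and by agreement with
$\J$ if not. Since $U$ was pulled back, $K_\varphi$ holds everywhere. In both
cases $\I$ is a model of $\T[K]$ in which $C$ has an instance.
\end{proof}

With nominals a concept can describe a finite grid exactly, and a hidden name
can test whether a structure is a grid. The difficulty is to keep the TBox sound
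on all other structures. For this we use the theorem of Chv\'atal and
Lov\'asz~\cite{CL74}: every finite loopless digraph has an independent set that
can be reached from each vertex along at most two edges.

\begin{proof}[Proof of 4]
The domino systems that tile some finite torus are recursively inseparable from
those that do not tile $\mathbb N\times\mathbb N$~\cite{GK72}. Given a system,
take a visible name for each tile, hidden names $H$ and $X$, and roles
$R_1,R_2,U$ with an empty RBox. Let $\alpha$ say that an element has exactly one
tile, has an $R_1$-successor and an $R_2$-successor, matches all its
$R_1$-successors horizontally and all its $R_2$-successors vertically, and
satisfies
\[
 \exists R_1.\exists R_2.X\to\forall R_2.\forall R_1.X .
\]
A \emph{step} follows one of the three roles, or one of their inverses if $\sL$
has inverses. Let the concept $\Diamond^kE$ say that some element within $k$
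steps satisfies $E$, and let $\Box E$ say that all elements within one step do.
Both include the element itself. Put
\[
 \nm{Near}=\Diamond^8(H\sqcup\neg\alpha),\qquad
 K=(H\to\Diamond^2\forall U.\neg H)\sqcap\Box\nm{Near}.
\]

Suppose that the system tiles a torus. Interpret $R_1$ and $R_2$ by its two
translations and $U$ universally. Take a nominal $o_p$ for each point $p$. Let
$\theta_p$ state the tile of $p$ and list, by their nominals, exactly its
successors for each kind of step. Then
$\bigand_p\exists U.(\{o_p\}\sqcap\theta_p)$ is lazily satisfiable. In any
interpretation where it has an instance, the named elements are closed under
steps and satisfy $\alpha$, and $U$ is universal on them. The first conjunct of
$K$ forces $H$ to be false on them, and then $\nm{Near}$ fails. So $\T[K]$ is
unsound.

Suppose that the system does not tile $\mathbb N\times\mathbb N$. We complete an
arbitrary lazy model $\cP$, finite if $\sL$ has no inverses, to a model. Call
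$x$ \emph{loose} if some element $y_x$ within two steps from $x$ has
$x\notin U(y_x)$. Let $V$ be the set of untouched loose $x$ for which
$U(y_x)\cap H^\cP=\emptyset$. Draw an edge from $x$ to $x'$ in $V$ if
$x'\in U(y_x)$. This digraph is loopless, and each edge spans at most three
steps. It has an independent set $V_0$ that is reached from each member of $V$
within six steps. Without inverses this is the theorem of Chv\'atal and
Lov\'asz. With inverses, steps are reversible and any maximal independent set
will do. Make $H$ true on $V_0$ and false wherever else it is undecided. The
first conjunct of $K$ now holds everywhere: on $H^\cP$ by persistence, and on
$V_0$ by independence and the definition of $V$.

It remains to make $\nm{Near}$ true everywhere. It holds at touched elements.
From an untouched loose element, $H$ is reached within six steps. So let $x$ not
be loose, and let $Z$ be the set of elements within two steps from $x$. If some
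$y\in Z$ is touched, then $x\in U(y)$, and $\nm{Near}$ holds at $x$ because
$\Box\nm{Near}$ holds at $y$. If some $y\in Z$ is untouched and loose, then $H$
is reached from $x$ within eight steps.

Otherwise no member of $Z$ is touched or loose. For $y\in Z$ we have
$x\in U(y)$, and hence $y\in U(x)$ because $y$ is not loose. So $Z$ is closed
under steps, and each of its members reaches all the others. Two such sets are
therefore equal or disjoint, and we can choose $X$ freely on each. Assume that
$\alpha$ holds throughout $Z$ for every choice of $X$. Pick functions
$f_i\subseteq R_i$ on $Z$. Taking $X=\{f_2(f_1(z))\}$ shows that they commute at
each $z$, so the tiles of the elements $f_1^i(f_2^j(x))$ tile
$\mathbb N\times\mathbb N$, a contradiction. Hence some choice of $X$ makes
$\alpha$ fail in $Z$, and then $\nm{Near}$ holds throughout $Z$. Completing $X$
arbitrarily elsewhere gives a model, so $\T[K]$ is sound.

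A decision procedure for soundness would thus separate the two classes of domino
systems.
\end{proof}

\section{CHOOSING ABSORPTIONS}

Stratification is not the limit of lazy unfolding. In every DL it can be relaxed
to the absence of odd cycles, and in \dl{SHIQ} an absorption algorithm may keep
any benign set of definitions in $\Tu$ at the cost of a polynomial-time test.
Theorems~\ref{thm:exact} and~\ref{thm:main} identify all the absorptions that
can safely be used in the logics up to \dl{SHIQ}, and show that no algorithm can
do the same once nominals are present.

Two questions remain. We have shown that benignity is the best condition on
dependency graphs only for \dl{ALCQI}, and we do not claim this in the presence
of transitive roles or role hierarchies. Moreover, our results say which
absorptions are safe, but not which of them is fastest. The search for a useful
optimality criterion, proposed in~\cite{HT00}, can now be carried out over all
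sound absorptions, and it will need experiments as well as theory.

\end{document}
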